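\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\st}{st}
\newcommand{\MH}{\mathcal H}
\newcommand{\MC}{\mathcal C}
\newcommand{\ME}{\mathcal E}
\newcommand{\bc}{\mathbf c}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}

\begin{document}

\title[Squarefree powers of hypertrees and cycles]{Squarefree Powers of Hypertrees and of $t$-Path Ideals of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

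\begin{abstract}
We show that the Alexander dual complex of the $k$-th squarefree power of the edge ideal of a hypertree splits, up to homotopy, as a wedge indexed by the partitions of the underlying tree into $k$ subtrees. This expresses all multigraded Betti numbers of the squarefree powers in terms of first powers, and gives a combinatorial formula for their projective dimension for every simplicial forest. We also find the homotopy type of every $t$-Young complex, and closed formulas for all graded Betti numbers of the squarefree powers of $t$-path ideals of paths and of cycles.
\end{abstract}

\maketitle

\section*{Introduction}

Squarefree powers translate the matching theory of a hypergraph into commutative algebra. If $I$ is the edge ideal of a hypergraph, its $k$-th squarefree power $I^{[k]}$ is generated by the products of $k$ pairwise disjoint edges. In this paper we determine how the Betti numbers of $I^{[k]}$ depend on $k$ when the edges are subtrees of a tree, and when they are the paths of a fixed length in a cycle.

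The closest earlier work is that of Navarra, Qureshi and Veer \cite{NQV25} on the $t$-path ideal $I_{n,t}$ of the path graph. They computed the projective dimension of $I_{n,t}^{[k]}$, whose regularity had been found in \cite{KNQ26}. For this purpose they introduced $t$-Young complexes, proved that these are contractible or have the homotopy type of wedges of spheres, and counted the spheres for rectangular diagrams. Squarefree powers of edge ideals of forests were studied through Betti splittings by Crupi, Ficarra and Lax \cite{CFL25}. For simplicial forests, the depth of the squarefree powers is known in the Cohen--Macaulay case \cite{DRS26}, and the powers with a linear resolution have been characterized in the pure case \cite{ANQV26}.

All these ideals come from \emph{hypertrees}, that is, from hypergraphs whose edges induce subtrees of some \emph{host tree} $T$ on the same vertex set. So do the undirected $t$-path ideals of trees, which need not come from simplicial forests. A \emph{$k$-cut} of $T$ is a partition $(V_1,\dots,V_k)$ of its vertex set into $k$ nonempty sets that induce subtrees. It is \emph{admissible} if every part contains an edge of the hypergraph. We write $I_U$ for the ideal generated by the edges contained in $U$. Our main algebraic result is the following.

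\begin{Theorem}[Theorem \ref{thm:main}, Corollary \ref{cor:forestpd}]
Let $I\subseteq R$ be the edge ideal of a hypertree, and suppose that $I^{[k]}\neq0$. Then
\[
\pd I^{[k]}=\max\sum_{j=1}^k\pd I_{V_j},\qquad
\reg I^{[k]}=\max\sum_{j=1}^k\reg I_{V_j},
\]
where the maxima run over the admissible $k$-cuts of a host tree. If $I$ is the facet ideal of a simplicial forest, then the Betti numbers of $I^{[k]}$ do not depend on the field, and
\[
\pd\big(R/I^{[k]}\big)=\max\sum_{j=1}^k\bight I_{V_j}-k+1,
\]
where $\bight$ is the largest size of a minimal vertex cover.
\end{Theorem}

Thus the formula of \cite[Theorem 4.1]{NQV25} extends from paths to all simplicial forests, pure or not. Theorem~\ref{thm:main} in fact computes every multigraded Betti number of $I^{[k]}$ from those of $I$. For arbitrary hypertrees one cannot expect more than such a reduction to the first power; see Remark~\ref{rem:sharp}.

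After the preliminaries of Section~\ref{sec:prelim}, we prove in Section~\ref{sec:cuts} the topological statement behind these formulas. Let $\Delta^{[k]}(U)$ be the Alexander dual, on the vertex set $U$, of the Stanley--Reisner complex of $I_U^{[k]}$.

\begin{Theorem}[Theorem \ref{thm:split}]
For a hypertree on $V$ with host tree $T$ and $I^{[k]}\ne0$,
\[
\Delta^{[k]}(V)\simeq\bigvee\Delta^{[1]}(V_1)*\cdots*\Delta^{[1]}(V_k),
\]
where the wedge runs over the admissible $k$-cuts of $T$.
\end{Theorem}

The proof sorts the faces by the outcome of the classical greedy algorithm for packing subtrees (compare \cite{Gav72}). The theorem explains why the generating function found in \cite[Section 3]{NQV25} is a $k$-th power.

In Section~\ref{sec:young} we apply this method to list the spheres in the $t$-Young complex of an arbitrary partition (Theorem~\ref{thm:young}). We then treat the $t$-path ideal $J_{n,t}$ of the cycle $C_n$, where no host tree is available, and find the homotopy types of the dual complexes of all its squarefree powers (Theorem~\ref{thm:cycle}).

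Section~\ref{sec:algebra} contains the algebraic consequences, including the complete Betti tables of $I_{n,t}^{[k]}$ and $J_{n,t}^{[k]}$. For $k=1$ these tables are due to Alilooee and Faridi \cite{AF18}. For cycles we deduce the following.

\begin{Theorem}[Theorem \ref{thm:cyclebetti}]
Let $t\ge2$ and $2\le k\le n/t$. Then $\pd J_{n,t}^{[k]}=\pd I_{n,t}^{[k]}$. In particular, for $2\le k\le n/2$ the edge ideal of the cycle satisfies
\[
\depth\big(R/I(C_n)^{[k]}\big)=\max\big\{\lceil n/3\rceil+k-1,\ 2k-1\big\}.
\]
\end{Theorem}

Das, Roy and Saha \cite{DRS24} determined the regularity of $I(C_n)^{[k]}$ and proved the lower bound $\lceil n/3\rceil+k-1$ for this depth. They computed the depth for $k=2$ and for the highest powers, and left the general value as a conjecture.

\section{Preliminaries}\label{sec:prelim}

We collect here our conventions and the standard tools used below.

\subsection*{Combinatorial Topology}
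We distinguish the void complex from $S^{-1}=\{\emptyset\}$. Neither is contractible. The simplex on a set $Q$ is denoted by $\langle Q\rangle$, the join by $*$, and the suspension by $\Sigma$. A join with a void factor is void. The star $\st_A(v)=\{\tau\in A:\tau\cup\{v\}\in A\}$ is either void or a cone. Wedges are formed one summand at a time, at suitable base points, and the empty wedge is a point.

A subcomplex is \emph{contractible in} $A$ if its inclusion into $A$ is null-homotopic. By convention, $\{\emptyset\}$ is contractible in every complex that has a vertex. The first two parts of the next lemma follow from \cite[Propositions 0.17 and 0.18]{Hat02}, and the third from the gluing theorem \cite[7.5.7]{Bro06}.

\begin{Lemma}\label{lem:glue}
Let $A$ and $A'$ be subcomplexes of a CW complex.
\begin{enumerate}
\item If $A\cap A'$ is contractible, then $A\cup A'\simeq A\vee A'$.
\item If $A'$ is contractible and $A\cap A'$ is contractible in $A$, then $A\cup A'\simeq A\vee\Sigma(A\cap A')$.
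\item If a subcomplex $A_0$ is a deformation retract of $A\cap A'$, then $A\cup A'$ is homotopy equivalent to the space $A\sqcup_{A_0}A'$ obtained by gluing $A$ and $A'$ along $A_0$ only.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{lem:tools}
\begin{enumerate}
\item Let $A\subseteq A'$ be non-void simplicial complexes. If $A'\setminus A$ is closed under adding and removing a fixed vertex $v$, then $A$ is a deformation retract of $A'$.
\item Let $Z_1,\dots,Z_r$ be non-void complexes, and let each $A_j\subseteq Z_j$ be void or a cone. Let $Y_j$ be obtained from $Z_1*\cdots*Z_r$ by replacing $Z_j$ with $A_j$. Then $Y_1\cup\dots\cup Y_r$ is void or contractible.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), remove the pairs $\tau\subset\tau\cup\{v\}$ of $A'\setminus A$ in order of decreasing size. Each removal is an elementary collapse. For (2), every intersection of non-void complexes $Y_j$ is a non-void join with a cone among its factors. It is therefore contractible, and the nerve theorem applies.
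\end{proof}

\subsection*{Commutative Algebra}
A \emph{hypergraph} $\MH$ on a finite set $V$ is a family of nonempty subsets of $V$. From now on the word \emph{edge} refers to these subsets. A set \emph{avoids} an edge if it is disjoint from it. For $U\subseteq V$, let $\nu(U)$ be the largest number of pairwise disjoint edges contained in $U$, and put
\[
\Delta^{[k]}(U)=\{\tau\subseteq U:\nu(U\setminus\tau)\ge k\},\qquad \Delta(U)=\Delta^{[1]}(U).
\]
We also write $\Delta(\MH)$ for $\Delta(V)$. Discarding the edges that are not inclusion-minimal does not change these complexes.

Let $R=K[x_v:v\in V]$, where $K$ is a field, and let $x_U=\prod_{v\in U}x_v$. The edge ideal of $\MH$ is $I=(x_F:F\in\MH)$, and $I^{[k]}=(x_U:\nu(U)\ge k)$. All Betti numbers of $I^{[k]}$ lie in squarefree multidegrees $W\subseteq V$. Hochster's formula \cite[Theorem 1.34]{MS05} gives
\begin{equation}\label{eq:hochster}
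p_W^{[k]}(z):=\sum_i\beta_{i,W}\big(I^{[k]}\big)z^i=\sum_i\dim_K\widetilde H_{i-1}\big(\Delta^{[k]}(W);K\big)z^i.
\end{equation}
We abbreviate $p_W=p_W^{[1]}$. The right side of \eqref{eq:hochster} depends only on the edges contained in $W$. As a function of the complex, it is additive on wedges and multiplicative on joins.

A \emph{special cycle} of $\MH$ consists of $r\ge3$ distinct vertices $v_1,\dots,v_r$ and edges $F_1,\dots,F_r$ with $F_i\cap\{v_1,\dots,v_r\}=\{v_i,v_{i+1}\}$, indices being read modulo $r$. A simplicial complex is a \emph{simplicial forest} if and only if the hypergraph of its facets has no special cycle \cite[Theorem 3.2]{HHTZ08}. Such a hypergraph is a hypertree; see \cite{Leh85} and \cite[Chapter 5]{Ber89}. A nonempty simplicial forest has a leaf, and hence a vertex that lies in exactly one facet.

\begin{Notation}\label{not}
Fix $t\ge1$. We regard the path $P_n$ and the cycle $C_n$ as hypergraphs on $[n]$ whose edges are the sets of $t$ consecutive vertices.
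\begin{itemize}
\item $I_{n,t}$ and $J_{n,t}$ are the edge ideals of these two hypergraphs.
\item $\Delta_n$ is the complex $\Delta([n])$ of the path.
\item $\Theta_n^{[k]}$ is the complex $\Delta^{[k]}([n])$ of the cycle.
\end{itemize}
In both cases, if $U$ has connected components of sizes $n_1,\dots,n_r$, then
\begin{equation}\label{eq:runs}
\nu(U)=\lfloor n_1/t\rfloor+\dots+\lfloor n_r/t\rfloor.
\end{equation}
\end{Notation}

\section{Cuts of hypertrees}\label{sec:cuts}

In this section we split the complex $\Delta^{[k]}(V)$ of a hypertree $\MH$ with host tree $T$. Choose a root $\rho$ of $T$, and a total order on $V$ in which every vertex is smaller than its parent. Each vertex counts as its own ancestor and descendant. The largest vertex of a subtree is an ancestor of all its vertices, and we call it the \emph{top} of the subtree.

We number the parts of a $k$-cut $\pi=(V_1,\dots,V_k)$ so that their tops satisfy $c_1<\dots<c_k=\rho$. Then $V_j$ consists of the descendants of $c_j$ that do not lie in $V_1\cup\dots\cup V_{j-1}$. In this way $k$-cuts correspond bijectively to increasing sequences of $k$ vertices ending in $\rho$, and we order them lexicographically. Put
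\[
X_\pi=\Delta(V_1)*\cdots*\Delta(V_k)\subseteq\Delta^{[k]}(V).
\]
Its faces are the sets that avoid an edge in each part. It is non-void exactly when $\pi$ is admissible.

To a face $\tau\in\Delta^{[k]}(V)$ we attach its \emph{greedy cut} $\pi(\tau)$. Suppose that $c_1,\dots,c_{j-1}$, and hence $V_1,\dots,V_{j-1}$, have been chosen, and let
\begin{equation}\label{eq:available}
\ME_j=\{F\in\MH:F\cap(\tau\cup V_1\cup\dots\cup V_{j-1})=\emptyset\}.
\end{equation}
For $j<k$, let $c_j$ be the smallest top of an edge in $\ME_j$. Finally, let $c_k=\rho$.

\begin{Lemma}\label{lem:greedy}
Let $k\ge2$ and $\tau\in\Delta^{[k]}(V)$.
\begin{enumerate}
\item The cut $\pi(\tau)$ is well defined, and $\tau\in X_{\pi(\tau)}$.
\item Let $\pi=(V_1,\dots,V_k)$ be a $k$-cut with tops $c_1,\dots,c_k$, and put
\[
L_j=V_j\setminus\{c_j\}\quad(j<k),\qquad L_k=\{v\in V_k:v<c_{k-1}\}.
\]
If $\tau\in X_\pi$, then $\pi(\tau)\le\pi$. The inequality is strict if and only if $\tau$ avoids an edge contained in one of $L_1,\dots,L_k$.
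\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $j<k$, and suppose that $F\in\ME_j$ meets $V_j$. The top of $F$ is an ancestor of a descendant of $c_j$, and it is at least $c_j$. Hence it is an ancestor of $c_j$, and $c_j\in F$ because $F$ is connected. Thus a family of pairwise disjoint edges of $\ME_j$ loses at most one member on passing to $\ME_{j+1}$. Since $\ME_1$ contains $k$ pairwise disjoint edges, all of $\ME_1,\dots,\ME_k$ are nonempty.

Every edge of $\ME_{j+1}$ has top larger than $c_j$, so $c_1<\dots<c_{k-1}<\rho$. For $j<k$, an edge of $\ME_j$ with top $c_j$ lies in $V_j$, and every edge of $\ME_k$ lies in $V_k$. Therefore $\tau\in X_{\pi(\tau)}$.

(2) Define $\ME_j$ by \eqref{eq:available}, now using the parts of $\pi$, and let $g_j$ be the smallest top of an edge in $\ME_j$. Since $\tau$ avoids an edge in $V_j$, we have $g_j\le c_j$. If $g_j=c_j$ for all $j<k$, then $\pi(\tau)=\pi$. Otherwise the first index with $g_j<c_j$ shows that $\pi(\tau)<\pi$.

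Suppose that $g_i<c_i$ for some $i<k$, and let $F\in\ME_i$ have top $g_i$. Then $F$ contains none of $c_1,\dots,c_k$. Being connected, it lies in a single part $V_j$, and $j\ge i$. All its vertices are smaller than $c_i$, so $F\subseteq L_j$. Conversely, suppose that $\tau$ avoids an edge $F\subseteq L_j$, and put $i=\min\{j,k-1\}$. Then $F\in\ME_i$ has top smaller than $c_i$, so $g_i<c_i$.
\end{proof}

Call a set $\MC$ of admissible $k$-cuts \emph{closed} if $\pi(\tau)\in\MC$ whenever $\pi\in\MC$ and $\tau\in X_\pi$. We allow such sets in the next theorem in order to treat $t$-Young complexes later.

\begin{Theorem}\label{thm:split}
Let $\MH$ be a hypertree on $V$ with host tree $T$, and let $1\le k\le\nu(V)$. For every nonempty closed set $\MC$ of admissible $k$-cuts,
\[
\bigcup_{\pi\in\MC}X_\pi\simeq\bigvee_{\pi\in\MC}X_\pi.
\]
In particular, $\Delta^{[k]}(V)\simeq\bigvee\Delta(V_1)*\cdots*\Delta(V_k)$, where the wedge runs over all admissible $k$-cuts of $T$.
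\end{Theorem}

\begin{proof}
We may assume that $k\ge2$. We add the complexes $X_\pi$ in increasing order. Let $\pi\in\MC$ not be the first cut, and let $A$ be the union of the $X_{\pi'}$ with $\pi'\in\MC$ and $\pi'<\pi$. By Lemma~\ref{lem:greedy}, $\pi(\tau)$ is the smallest cut whose complex contains $\tau$. Since $\MC$ is closed, the same lemma gives
\[
A\cap X_\pi=\{\tau\in X_\pi:\pi(\tau)<\pi\}=Y_1\cup\dots\cup Y_k,
\]
where $Y_j$ is obtained from $X_\pi$ by replacing the factor $\Delta(V_j)$ with $\Delta(L_j)*\langle V_j\setminus L_j\rangle$. This replacement is void or a cone with apex $c_j$, because $c_j\notin L_j$.

The intersection $A\cap X_\pi$ contains the empty face, so it is contractible by Lemma~\ref{lem:tools}(2). Lemma~\ref{lem:glue}(1) now gives $A\cup X_\pi\simeq A\vee X_\pi$, and the first assertion follows by induction. By Lemma~\ref{lem:greedy}(1), the set of all admissible $k$-cuts is closed and its complexes cover $\Delta^{[k]}(V)$.
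\end{proof}

For simplicial forests, the factors $\Delta(V_j)$ can be computed by a familiar reduction.

\begin{Lemma}\label{lem:free}
Let $\MH$ be a hypergraph on $V$ with at least two edges, none of which contains another. Suppose that some vertex $v$ lies in exactly one edge $F$. Then $\Delta(\MH)\simeq\Sigma\Delta(\MH/F)$, where $\MH/F=\{G\setminus F:G\in\MH,\ G\ne F\}$ is regarded as a hypergraph on $V\setminus F$.
\end{Lemma}

\begin{proof}
The complex $\Delta(\MH)$ is the union of the contractible simplex $\langle V\setminus F\rangle$ and of $\bigcup_{G\ne F}\langle V\setminus G\rangle$, which is a cone with apex $v$. Their intersection is $\Delta(\MH/F)$, so Lemma~\ref{lem:glue}(2) applies.
\end{proof}

\begin{Corollary}\label{cor:forest}
Let $\MH$ be the hypergraph of facets of a simplicial forest. For all $k\ge1$ and $W\subseteq V$, the complex $\Delta^{[k]}(W)$ is void, contractible, or homotopy equivalent to a wedge of spheres.
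\end{Corollary}

\begin{proof}
Neither discarding edges nor passing to $\MH/F$ creates a special cycle. So, if $U$ contains an edge, we can alternately discard non-minimal edges and apply Lemma~\ref{lem:free} to the edges in $U$, until one edge remains. The complex of a single edge is contractible or $S^{-1}$. Hence $\Delta(U)$ is contractible or homotopy equivalent to a sphere, and so is any join of such complexes. The edges contained in $W$ form a hypertree on $W$, to which we apply Theorem~\ref{thm:split}.
\end{proof}

\begin{Remark}\label{rem:sharp}
Adding one new vertex to all edges of an arbitrary hypergraph produces a hypertree, with a star as host tree. This changes neither $\Delta(\MH)$ nor the total Betti numbers. Thus Corollary~\ref{cor:forest} does not extend to all hypertrees, and the first powers of their edge ideals are as complicated as arbitrary squarefree monomial ideals.
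\end{Remark}

\section{From hypertrees to \texorpdfstring{$t$}{t}-Young complexes and cycles}\label{sec:young}

We now specialize to the hypergraphs of Notation~\ref{not}. A path is always rooted at its last vertex. Its cuts are then partitions into consecutive intervals, and $L_k=\emptyset$ in Lemma~\ref{lem:greedy}.

We first recall the complexes $\Delta_m$, which are the case $k=1$ of \cite[Theorem 3.6]{NQV25}. The complex $\Delta_m$ is void for $m<t$, and $\Delta_t=S^{-1}$. For $m>t$, apply Lemma~\ref{lem:free} with $F=[t]$. The minimal edges that result are $\{t+1\}$ and the edges of the path on $[t+2,m]$. If there are edges of the latter kind, apply the lemma again with $F=\{t+1\}$. This gives
\begin{equation}\label{eq:pathrec}
\Delta_m\simeq
\begin{cases}
S^0&\text{if }m=t+1,\\
\text{a point}&\text{if }t+1<m\le2t,\\
\Sigma^2\Delta_{m-t-1}&\text{if }m>2t.
\end{cases}
\end{equation}
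Consequently, for $u\ge0$,
\begin{equation}\label{eq:path}
\Delta_{t+u}\simeq
\begin{cases}
S^{\,u-1-(t-1)\lfloor u/(t+1)\rfloor}&\text{if }u\equiv0\text{ or }1\pmod{t+1},\\
\text{a point}&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{The homotopy type of \texorpdfstring{$t$}{t}-Young complexes}
Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a partition, and write the number $(r-j)t+i$ in row $j$ and column $i$ of its diagram. The facets of the \emph{$t$-Young complex} $\Delta_t^\lambda$ of \cite{NQV25} are the sets $\{a_1<\dots<a_{\lambda_1}\}$ with $a_i$ in column $i$. For $r=1$ this complex is a simplex.

\begin{Theorem}\label{thm:young}
Let $r\ge2$ and $k=r-1$. Let $\mathcal U$ be the set of sequences $(u_1,\dots,u_k)$ of nonnegative integers, each congruent to $0$ or $1$ modulo $t+1$, such that
\[
u_1+\dots+u_k=\lambda_1\quad\text{and}\quad u_1+\dots+u_j\le\lambda_{r+1-j}\ \text{ for }1\le j\le k.
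\]
Then
\[
\Delta_t^\lambda\simeq\bigvee_{u\in\mathcal U}S^{\,\lambda_1-1-(t-1)\sum_j\lfloor u_j/(t+1)\rfloor}.
\]
\end{Theorem}

\begin{proof}
Put $n=kt+\lambda_1$. If $\lambda_1>\lambda_2$, then $\mathcal U$ is empty and $\Delta_t^\lambda$ is a cone with apex $n$. So let $\lambda_1=\lambda_2$.

The facets are the sets with elements $a_i=i+h_it$, where $0\le h_1\le\dots\le h_{\lambda_1}\le k$ and $i\le\lambda_{r-h_i}$ for all $i$. Without the last condition, these are exactly the complements in $[n]$ of the unions of $k$ disjoint edges $F_1<\dots<F_k$ of $P_n$, with $h_i$ counting the edges before $a_i$. If $e_j=|\{i:h_i<j\}|$, then $\max F_j=jt+e_j$.

The last condition is equivalent to $e_j\le\lambda_{r+1-j}$ for $1\le j\le k$. Indeed, one implication follows by taking $i=e_j$ when $e_j>0$, and the other from $i\le e_{h_i+1}$ when $h_i<k$. Hence $\Delta_t^\lambda=\bigcup_{\pi\in\MC}X_\pi$, where $\MC$ consists of the admissible $k$-cuts of $P_n$ with $c_j\le jt+\lambda_{r+1-j}$ for all $j$.

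The set $\MC$ is closed. Indeed, let $\tau\in X_\pi$, and let $c_1',\dots,c_k'$ be the tops of $\pi(\tau)$. If $j=1$ or $c'_{j-1}\le c_{j-1}$, then an edge in $V_j$ avoided by $\tau$ is available at step $j$ of the greedy construction. Thus $c_j'\le c_j$ for all $j$. The result now follows from Theorem~\ref{thm:split} and \eqref{eq:path}, with $u_j=|V_j|-t$.
\end{proof}

\begin{Example}
For $\lambda=(4,4,3,1)$ and $t=2$, the set $\mathcal U$ consists of $(0,0,4)$, $(0,1,3)$, $(0,3,1)$ and $(1,0,3)$. Hence $\Delta_2^\lambda\simeq\bigvee_4S^2$. For a rectangular diagram the inequalities defining $\mathcal U$ are automatic, and we recover \cite[Theorem 3.6]{NQV25}.
\end{Example}

\subsection{The homotopy type for cycles}
Throughout this subsection $t\ge2$. We shall fix an edge $B$ of the cycle. The faces that avoid $B$ belong to a shorter cycle, and the other faces open the cycle into a path. The next lemma describes what happens near $B$.

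Let $U$ be a path with $m$ vertices, and let $B$ be an edge of $U$ that contains neither end of $U$. Every other edge of $U$ is either a \emph{left} edge, which begins before $B$, or a \emph{right} edge, which ends after $B$. Define
\begin{align*}
E&=\{\tau\subseteq U\setminus B:\tau\text{ avoids two disjoint edges of }U\},\\
\Lambda&=E\cup\{\tau\subseteq U:\tau\cap B\ne\emptyset,\ \tau\text{ avoids a left edge and a right edge}\}.
\end{align*}
In the second set, the two edges are separated by a vertex of $\tau\cap B$. Hence $\Lambda$ is a simplicial complex, and each of its faces avoids two disjoint edges. If $m\le2t$, then $\Lambda=E$.

\begin{Lemma}\label{lem:local}
If $m>2t$, then $\Lambda=\Lambda_1\cup\langle Q\rangle$ for a subcomplex $\Lambda_1$ and a nonempty set $Q$ such that
\begin{enumerate}
\item $E$ is a deformation retract of $\Lambda_1$;
\item $D=\Lambda_1\cap\langle Q\rangle$ is homotopy equivalent to $\Delta_{m-t-1}$;
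\item $D$ is contractible in $\Lambda_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $F$ and $F'$ be the first and the last edge of $U$, and put $Q=U\setminus(F\cup F')$. Then $\langle Q\rangle\subseteq\Lambda$. Let $\Lambda_1$ consist of the faces of $\Lambda$ that avoid some edge other than $F$ and $F'$. It contains $E$, whose faces avoid $B$. A face of $\Lambda\setminus\Lambda_1$ must avoid both $F$ and $F'$, so $\Lambda=\Lambda_1\cup\langle Q\rangle$.

(1) Let $\Lambda_0$ consist of $E$ and the faces of $\Lambda$ that avoid a right edge other than $F'$. The last vertex of $U$ lies in no edge except $F'$, so $\Lambda_0\setminus E$ is closed under adding and removing it. The faces of $\Lambda_1\setminus\Lambda_0$ avoid a left edge other than $F$, so this set is closed under adding and removing the first vertex of $U$. Now apply Lemma~\ref{lem:tools}(1) twice.

(2) We have $D=\Delta(\MH')$, where $\MH'$ is the hypergraph on $Q$ with edges $G\cap Q$ for $G\ne F,F'$. Its minimal edges are the singletons at the two ends of $Q$, and the edges of $U$ lying strictly between these ends. Thus $D=S^{-1}$ if $m=2t+1$, and $D=S^0$ if $m=2t+2$. By Lemma~\ref{lem:free}, $D$ is contractible if $2t+2<m\le3t+1$, and $D\simeq\Sigma^2\Delta_{m-2t-2}$ if $m>3t+1$. Comparison with \eqref{eq:pathrec} proves (2).

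(3) Delete $B$ from $U$ and make its two neighbors adjacent. By \eqref{eq:runs}, this identifies $E$ with $\Delta_{m-t}$, which has a vertex. By \eqref{eq:path}, either one of $\Delta_{m-t-1}$ and $\Delta_{m-t}$ is contractible, or they have the homotopy types of $S^{i-1}$ and $S^i$, respectively, for some $i\ge0$. In each case every map $D\to\Lambda_1$ is null-homotopic.
\end{proof}

\begin{Proposition}\label{prop:cyclerec}
Let $k\ge2$ and $n>kt$. Then
\[
\Theta_n^{[k]}\simeq\Theta_{n-t}^{[k-1]}\vee\bigvee_{(m_1,\dots,m_{k-1})}\ \bigvee_{m_1\text{ copies}}\Sigma\big(\Delta_{m_1}*\cdots*\Delta_{m_{k-1}}\big),
\]
where the sequences satisfy $m_j\ge t$ for all $j$ and $m_1+\dots+m_{k-1}=n-t-1$.
\end{Proposition}

\begin{proof}
Let $X=\Theta_n^{[k]}$ and $B=[n-t+1,n]$. Let $X^0$ be the subcomplex of faces that avoid $B$. By \eqref{eq:runs}, $X^0=\Theta_{n-t}^{[k-1]}$.

\medskip
\noindent\textbf{Step 1: A cover of $X$.}
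Let $\bc=(c_1,\dots,c_{k-1})$ with $1\le c_1<\dots<c_{k-1}\le n-t-1$. Breaking the cycle after each $c_j$ produces the paths $V_j=[c_{j-1}+1,c_j]$ for $2\le j\le k-1$, and the path
\[
U=(c_{k-1}+1,\dots,n,1,\dots,c_1).
\]
The path $U$ contains $B$, and neither of its ends lies in $B$. Form $E\subseteq\Lambda$ from $U$ and $B$ as above, and put
\[
M=\Delta(V_2)*\cdots*\Delta(V_{k-1}),\qquad Z_\bc=\Lambda*M,\qquad Z_\bc^0=E*M,
\]
where $M=\{\emptyset\}$ if $k=2$. Then $Z_\bc\subseteq X$ and $Z_\bc\cap X^0=Z_\bc^0$.

Let $\tau\in X$ contain a vertex $b\in B$, and consider the path $C_n\setminus b$, which starts just after $b$. Each $\bc$ defines a $k$-cut $\pi$ of this path with first tops $c_1,\dots,c_{k-1}$. Every admissible $k$-cut arises in this way, because $B\setminus\{b\}$ contains no edge. The edges in the first part of $\pi$ are the right edges of $U$ not containing $b$, and the edges in the last part are the left edges not containing $b$. Hence $\tau\in Z_\bc$ if and only if $\tau\setminus\{b\}\in X_\pi$.

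Lemma~\ref{lem:greedy} now shows that $\tau$ lies in some $Z_\bc$. It also shows that, if $\tau\in Z_\bc$, then $\tau$ lies in a lexicographically earlier $Z_{\bc'}$ if and only if $\tau\cup\{c_j\}\in Z_\bc$ for some $j\le k-1$.

\medskip
\noindent\textbf{Step 2: The intersections.}
Starting from $X^0$, we add the complexes $Z_\bc$ in lexicographic order. If $M$ is void or $|U|\le2t$, nothing is added, so assume otherwise. Let $A=X^0\cup\bigcup_{\bc'<\bc}Z_{\bc'}$. By Step~1,
\[
A\cap Z_\bc=Z_\bc^0\cup Y,\qquad\text{where } Y=\bigcup_{j=1}^{k-1}\st_{Z_\bc}(c_j).
\]
Since $c_j\notin B$, we have $Y\cap Z_\bc^0=\bigcup_j\st_{Z_\bc^0}(c_j)$. The vertices $c_j$ belong to distinct join factors. By Lemma~\ref{lem:tools}(2), the complexes $Y$ and $Y\cap Z_\bc^0$ are therefore both void or both contractible. Thus $Z_\bc^0$ is a deformation retract of $A\cap Z_\bc$, and Lemma~\ref{lem:glue}(3) gives
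\[
A\cup Z_\bc\simeq A\sqcup_{Z_\bc^0}Z_\bc.
\]

\medskip
\noindent\textbf{Step 3: Attaching $Z_\bc$.}
We use the notation of Lemma~\ref{lem:local}. The space $A_1=A\sqcup_{Z_\bc^0}(\Lambda_1*M)$ deformation retracts onto $A$. The space $A\sqcup_{Z_\bc^0}Z_\bc$ is the union of $A_1$ and the cone $\langle Q\rangle*M$, which meet in $D*M$. By Lemma~\ref{lem:local}(3), the inclusion of $D*M$ into $\Lambda_1*M$ is homotopic to a map into a cone over $M$, so it is null-homotopic. Lemma~\ref{lem:glue}(2) yields
\[
A\cup Z_\bc\simeq A\vee\Sigma(D*M)\simeq A\vee\Sigma\big(\Delta_{|U|-t-1}*M\big).
\]
Finally, put $m_1=|U|-t-1$ and $m_j=|V_j|$ for $j\ge2$. Given these numbers, $\bc$ is determined by $c_1$, which can take any value from $1$ to $m_1$.
\end{proof}

Solving this recursion gives an explicit formula.

\begin{Theorem}\label{thm:cycle}
Let $t\ge2$, $k\ge1$ and $s=n-kt\ge1$. Write $s-1=(t+1)h+d$ with $0\le d\le t$, and put
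\[
a_\ell=\frac{n}{k+\ell}\binom{k+\ell}{s-t\ell}\binom{s-t\ell-1}{\ell}\qquad(0\le\ell\le h).
\]
Then $\Theta_n^{[k]}$ is homotopy equivalent to the wedge obtained from
\[
\bigvee_{\ell=0}^h\ \bigvee_{a_\ell}S^{\,s-1-(t-1)\ell}
\]
by removing one sphere $S^{2h}$ if $d=0$, and by adding one sphere $S^{2h+1}$ if $d\ge1$.
\end{Theorem}

\begin{proof}
We fix $s$ and use induction on $k$. Put $q=s-t\ell$. Then $q\ge\ell+1$ and $n=(k+\ell)t+q$, so
\begin{equation}\label{eq:a}
a_\ell=a_\ell(k)=\left[t\binom{k+\ell}{q}+\binom{k+\ell-1}{q-1}\right]\binom{q-1}{\ell}.
\end{equation}

Let $k=1$. Then $n=(t+1)(h+1)+d$, and the facets of $\Theta_n^{[1]}$ are the arcs with $n-t$ vertices. By \cite[Theorem 3.5]{AAFPP16}, this complex is homotopy equivalent to $\bigvee_tS^{2h}$ if $d=0$, and to $S^{2h+1}$ if $d\ge1$. On the other hand, $a_\ell(1)$ vanishes unless $q=\ell+1$, that is, unless $d=0$ and $\ell=h$. In that case it equals $t+1$. This proves the case $k=1$.

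Let $k\ge2$. By \eqref{eq:path}, a sequence $(m_1,\dots,m_{k-1})$ in Proposition~\ref{prop:cyclerec} contributes only if $m_j=t+(t+1)\ell_j+\varepsilon_j$ with $\ell_j\ge0$ and $\varepsilon_j\in\{0,1\}$ for all $j$. If $\sum\ell_j=\ell$, then $\sum\varepsilon_j=q-1-\ell$, which forces $\ell\le h$, and the sequence contributes $m_1$ spheres of dimension $s-1-(t-1)\ell$. There are $\binom{k+\ell-2}{\ell}\binom{k-1}{q-1-\ell}$ such sequences. By symmetry, the average of $m_1$ over them is $(n-t-1)/(k-1)$. The number of new spheres of this dimension is therefore
\begin{align*}
\frac{n-t-1}{k-1}\binom{k+\ell-2}{\ell}\binom{k-1}{q-1-\ell}
&=\frac{n-t-1}{k+\ell-1}\binom{k+\ell-1}{q-1}\binom{q-1}{\ell}\\
&=\left[t\binom{k+\ell-1}{q-1}+\binom{k+\ell-2}{q-2}\right]\binom{q-1}{\ell}.
\end{align*}
By \eqref{eq:a} and Pascal's rule, this equals $a_\ell(k)-a_\ell(k-1)$.
\end{proof}

\section{Algebraic invariants of squarefree powers}\label{sec:algebra}

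We now translate the preceding results by means of \eqref{eq:hochster}.

\subsection{Hypertrees and simplicial forests}

\begin{Theorem}\label{thm:main}
Let $I$ be the edge ideal of a hypertree on $V$ with host tree $T$, and let $1\le k\le\nu(V)$.
\begin{enumerate}
\item Let $\emptyset\ne W\subseteq V$, and let $T_W$ be any tree on $W$ that contains the induced forest $T[W]$. Then
\[
p_W^{[k]}(z)=\sum p_{W_1}(z)\cdots p_{W_k}(z),
\]
where the sum runs over the $k$-cuts $(W_1,\dots,W_k)$ of $T_W$.
\item With the maxima taken over the admissible $k$-cuts of $T$,
\[
\pd I^{[k]}=\max\sum_{j=1}^k\pd I_{V_j},\qquad
\reg I^{[k]}=\max\sum_{j=1}^k\reg I_{V_j}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The tree $T_W$ is a host tree for the edges contained in $W$, and cuts that are not admissible contribute zero. If $\nu(W)<k$, both sides vanish. Otherwise we apply Theorem~\ref{thm:split} and \eqref{eq:hochster}.

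(2) We claim that $\beta_{i,W}(I^{[k]})\ne0$ if and only if there are a $k$-cut $(V_1,\dots,V_k)$ of $T$ and integers $i_j$ with sum $i$ such that $\beta_{i_j,W\cap V_j}(I)\ne0$ for all $j$.

Partition $T$ into subtrees, each containing exactly one vertex of $W$, and contract each subtree to that vertex. The result is a tree $T_W$ as in (1). The preimage of a $k$-cut $(W_1,\dots,W_k)$ of $T_W$ is a $k$-cut of $T$ with $W\cap V_j=W_j$. By (1), this proves the ``only if'' part.

Conversely, suppose that such a cut of $T$ is given. Every $V_j$ meets $W$, so we can choose the partition of $T$ to refine this cut. Then the sets $W\cap V_j$ form a $k$-cut of $T_W$. All terms in (1) have nonnegative coefficients, so the claim follows.

The multigraded Betti numbers of $I_{V_j}$ are those of $I$ in the multidegrees contained in $V_j$. For a fixed cut, the pairs $(i_j,W\cap V_j)$ can be chosen independently of each other. Maximizing $i$ and $|W|-i$ gives the two formulas.
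\end{proof}

In particular, if all edges have the same size, then $I^{[k]}$ has a linear resolution if and only if $I_{V_j}$ has one for every part of every admissible $k$-cut. For pure simplicial forests, a different criterion is given in \cite{ANQV26}.

\begin{Corollary}\label{cor:forestpd}
Let $I$ be the facet ideal of a simplicial forest, and let $1\le k\le\nu(V)$. The multigraded Betti numbers of $I^{[k]}$ do not depend on $K$, and
\[
\pd\big(R/I^{[k]}\big)=\max\sum_{j=1}^k\bight I_{V_j}-k+1,
\]
where the maximum runs over the admissible $k$-cuts of any host tree.
\end{Corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:forest}. Each $I_{V_j}$ is the facet ideal of a simplicial forest, so $R/I_{V_j}$ is sequentially Cohen--Macaulay \cite{Far04}. For a squarefree monomial ideal with this property, the projective dimension of the quotient equals the big height \cite[Corollary 3.33]{MV12}. Hence $\pd I_{V_j}=\bight I_{V_j}-1$, and Theorem~\ref{thm:main} applies.
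\end{proof}

\begin{Example}
Let $I(T)$ be the usual edge ideal of a tree $T$, and let $i(\cdot)$ denote the smallest size of a maximal independent set of a graph. By Corollary~\ref{cor:forestpd} and the Auslander--Buchsbaum formula, every nonzero squarefree power satisfies
\[
\depth\big(R/I(T)^{[k]}\big)=k-1+\min\big(i(T_1)+\dots+i(T_k)\big),
\]
where the minimum runs over the partitions of $T$ into $k$ subtrees with at least two vertices each.
\end{Example}

\subsection{The Betti numbers for paths}
We use the convention that $\binom ab=0$ unless $0\le b\le a$.

\begin{Theorem}\label{thm:pathbetti}
Let $t\ge2$, $k\ge1$ and $s=n-kt\ge0$. Then $\beta_{i,j}(I_{n,t}^{[k]})=0$ unless $j=i+kt+(t-1)\ell$ for an integer $\ell$ with $0\le\ell\le s/(t+1)$. In that case
\[
\beta_{i,j}\big(I_{n,t}^{[k]}\big)=\binom{k+\ell-1}{\ell}\binom{s-t\ell}{i-\ell}\binom{s+k-(t-1)\ell-i}{k+2\ell-i}.
\]
\end{Theorem}

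\begin{proof}
Let $G_k=\sum_Ww^{\max W}x^{|W|}p_W^{[k]}(z)$, where $W$ runs over the finite nonempty sets of positive integers. In Theorem~\ref{thm:main}(1), let $T_W$ be the path through $W$ in increasing order. Translating $W_j$ to the left by $\max W_{j-1}$, for $j\ge2$, shows that $G_k=G_1^k$. By \eqref{eq:path},
\[
\Phi:=\sum_{m\ge1}(wx)^mp_{[m]}(z)=\frac{(wx)^t(1+wxz)}{1-z^2(wx)^{t+1}}.
\]
If $W$ has connected components of sizes $n_1,\dots,n_r$, then tensoring minimal resolutions in disjoint sets of variables gives $p_W=z^{r-1}p_{[n_1]}\cdots p_{[n_r]}$. The gaps between components are nonempty, while the gap before the first one may be empty. Therefore
\[
G_1=\frac{\Phi}{1-w}\sum_{r\ge1}\left(\frac{zw\Phi}{1-w}\right)^{r-1}=\frac{(wx)^t(1+wxz)}{1-w-w^{t+1}x^tz(1+xz)}.
\]
The polynomial $\sum_{i,j}\beta_{i,j}(I_{n,t}^{[k]})z^ix^j$ is the coefficient of $w^n$ in
\[
\frac{G_1^k}{1-w}=\sum_{\ell\ge0}\binom{k+\ell-1}{\ell}w^{kt+(t+1)\ell}x^{(k+\ell)t}z^\ell\,\frac{(1+xz)^\ell(1+wxz)^k}{(1-w)^{k+\ell+1}}.
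\]
Only the terms with $\ell\le s/(t+1)$ contribute. For $0\le e\le k+\ell$, the coefficient of $w^{s-(t+1)\ell}(xz)^e$ in the last fraction is
\[
\sum_a\binom{\ell}{a}\binom{k}{e-a}\binom{s-t\ell+k-e+a}{k+\ell}=\binom{s-t\ell+k-e}{k+\ell-e}\binom{s-t\ell}{e},
\]
by the form of Saalsch\"utz's identity given in \cite[(5.28)]{GKP94}. It remains to put $i=\ell+e$ and $j=(k+\ell)t+e$.
\end{proof}

Reading off the nonzero Betti numbers, we find
\begin{equation}\label{eq:pdpath}
\pd I_{n,t}^{[k]}=f(s):=\max_{0\le\ell\le s/(t+1)}\min\{k+2\ell,\ s-(t-1)\ell\}
\end{equation}
and $\reg I_{n,t}^{[k]}=kt+(t-1)\lfloor s/(t+1)\rfloor$. These are the values obtained in \cite{NQV25} and \cite{KNQ26}.

\begin{Remark}
The product in Theorem~\ref{thm:pathbetti} is the one found by B\u al\u anescu, Cimpoea\c s and Vu \cite[Theorem 1.1]{BCV26} for ordinary powers. Comparing the two results shows that $I_{n,t}^{[k]}$ has the same graded Betti numbers as the ordinary power $(I_{n-(k-1)t,\,t})^k$.
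\end{Remark}

\subsection{The Betti numbers for cycles}
If $n=kt$, then $J_{n,t}^{[k]}=I_{n,t}^{[k]}$ is principal. The remaining cases are as follows.

\begin{Theorem}\label{thm:cyclebetti}
Keep the hypotheses and the notation of Theorem~\ref{thm:cycle}.
\begin{enumerate}
\item For $j<n$ we have $\beta_{i,j}(J_{n,t}^{[k]})=\frac{n}{n-j}\,\beta_{i,j}(I_{n-1,t}^{[k]})$. In degree $n$,
\[
\sum_i\beta_{i,n}\big(J_{n,t}^{[k]}\big)z^i=\sum_{\ell=0}^ha_\ell z^{s-(t-1)\ell}+
\begin{cases}
-z^{2h+1}&\text{if }d=0,\\
z^{2h+2}&\text{if }d\ge1.
\end{cases}
\]
\item $\reg J_{n,t}^{[k]}=kt+(t-1)h+\max\{d-1,0\}$.
\item If $k\ge2$, then $\pd J_{n,t}^{[k]}=\pd I_{n,t}^{[k]}$. For $t=2$ this gives
\[
\depth\big(R/I(C_n)^{[k]}\big)=\max\{\lceil n/3\rceil+k-1,\ 2k-1\}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Sum $\beta_{i,W}(J_{n,t}^{[k]})$ over the pairs $(W,v)$ with $|W|=j$ and $v\notin W$. Since $C_n\setminus v$ is a path, we get $(n-j)\beta_{i,j}(J_{n,t}^{[k]})=n\,\beta_{i,j}(I_{n-1,t}^{[k]})$. The formula in degree $n$ follows from Theorem~\ref{thm:cycle}.

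(2) The degrees $j<n$ contribute $\reg I_{n-1,t}^{[k]}=kt+(t-1)h$. In degree $n$, the term indexed by $\ell$ has $n-i=kt+(t-1)\ell$. The additional term for $d\ge1$ has $n-i=kt+(t-1)h+d-1$.

(3) Let $g$ be the degree of the polynomial in (1), so that $\pd J_{n,t}^{[k]}=\max\{f(s-1),g\}$. By \eqref{eq:a}, for $0\le\ell\le h$ we have $a_\ell\ne0$ if and only if $s-(t+1)\ell\le k$, and then $a_\ell\ge t+1$.

For such $\ell$ we have $s-(t-1)\ell\le k+2\ell$, and hence $s-(t-1)\ell\le f(s)$. If $d\ge1$, then
\[
2h+2\le\min\{k+2h,\ s-(t-1)h\}\le f(s),
\]
because $k\ge2$. Since also $f(s-1)\le f(s)$, we obtain $\pd J_{n,t}^{[k]}\le f(s)$. For the opposite inequality, let $\ell$ attain the maximum in \eqref{eq:pdpath}.

\medskip
\noindent\textbf{Case 1.} Suppose that $s-(t+1)\ell>k$. Then $f(s)=k+2\ell\le f(s-1)$.

\medskip
\noindent\textbf{Case 2.} Suppose that $1\le s-(t+1)\ell\le k$. Then $\ell\le h$ and $a_\ell\ge2$, so $g\ge s-(t-1)\ell=f(s)$.

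\medskip
\noindent\textbf{Case 3.} Suppose that $s=(t+1)\ell$. Then $\ell\ge1$ and $f(s)=2\ell$. Using the index $\ell-1$ in the definition of $f(s-1)$, we get $f(s-1)\ge2\ell-2+\min\{k,t\}\ge f(s)$.

\medskip
Thus $\pd J_{n,t}^{[k]}=f(s)$. For $t=2$, formula \eqref{eq:pdpath} gives $f(s)=s$ if $n\le3k$, and $f(s)=\lfloor2n/3\rfloor-k$ if $n\ge3k$. The depth is $n-1-f(s)$ by the Auslander--Buchsbaum formula.
\end{proof}

\begin{Example}
Let $n=8$ and $k=t=2$. Then $s=4$, $h=1$, $d=0$, $a_0=0$ and $a_1=8$, so $\Theta_8^{[2]}\simeq\bigvee_7S^2$. The Betti numbers $\beta_{i,i+j}$ of $I(C_8)^{[2]}$ are
\[
\begin{array}{c|cccc}
j\backslash i&0&1&2&3\\ \hline
4&20&32&12&0\\
5&0&8&16&7
\end{array}
\]
\end{Example}

\end{document}
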